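\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}

\begin{document}
\begin{center}
{\Large \bf Neutrino decay driven by the majoron field in the supernova}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Neutrino decay into an antineutrino and a majoron in the supernova has so far
been computed from the matter potentials, with or without nonstandard
interactions (NSI). For a Goldstone majoron this omits what can be by far the
largest contribution. The lepton number lost by the star builds up a classical
majoron field, whose fall along the neutrino path adds to the optical depth for
decay. We obtain the stationary antineutrino production probability in closed
form, for any matter profile and including the feedback of the decays on the
field, and derive lower bounds for a burst of finite duration. In the
neutronization phase the standard formula turns out to be self-consistent only
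where it predicts a probability below about $10^{-8}$. In a minimal model which
respects the supernova cooling limit we estimate a probability of
$7\times10^{-4}$ for a coupling of $2\times10^{-8}$. This is five orders of
magnitude above the standard value and is insensitive to NSI. The low energy
rise of the $\nu_e$ probability previously attributed to imaginary NSI rests on
potentials which amplify the flux, and is not produced by the decay at such
couplings.
\end{abstract}

It has long been known \cite{BV} that matter can induce the decay
$\nu_i\rightarrow\bar\nu_j+\chi$, where $\chi$ is the majoron \cite{CMP}, even
for neutrinos which are stable in vacuum. Das and Pulido associated this decay
with imaginary diagonal nonstandard interactions (NSI), first in the sun
\cite{PD} and then in the supernova \cite{DP1,DP2}. They reported a rise of the
$\nu_e$ probability below $0.8-0.9$ MeV for normal hierarchy and a negligible
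production of antineutrinos. Supernova limits on the majoron couplings were
developed in refs.~\cite{BS,KTV,Farzan}, and the most complete treatment of the
decay to date is that of ref.~\cite{IV}. In all these works the rate is fixed by
the matter potentials and the majoron vacuum is left undisturbed.

Bento \cite{Bento} and Bento and Berezhiani \cite{BB} showed, on the other hand,
that flavour oscillations can generate Coulomb-like Goldstone fields which act
back on the oscillations. We take from them the field equation (\ref{field})
below. Matter induced decay is set apart in ref.~\cite{BB} as a different
mechanism. A prescribed majoron background has also been proposed as a cause of
$\nu$--$\bar\nu$ precession \cite{Hostert}. Here we show that the classical
field drives the decay and is in turn reinforced by it. Our main results are
eqs.~(\ref{general}), (\ref{stationary}) and (\ref{burst}).

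The matter potential in the flavour basis is
\begin{equation}
V={\rm diag}(V_c+V_n,\,V_n,\,V_n)+V(NSI),\qquad
V_c=\sqrt2\,G_FN_e,\qquad V_n=-\frac{G_F}{\sqrt2}N_n .
\end{equation}
We first explain why its imaginary part cannot be chosen freely. Let $X$ be the
evolution matrix, so that $iX'={\cal H}X$. Liouville's formula gives
$|\det X|=\exp\int{\rm Im\,tr}\,V\,dr$ for any energy, mixing and profile. The
potentials of ref.~\cite{DP2}, eqs.~(12)--(14), have
${\rm Im\,tr}\,V=\varepsilon V_c/2$ with $\varepsilon=3.5\times10^{-4}$. By the
inequality between the arithmetic and geometric means, a beam with equal flavour
content is multiplied by
\begin{equation}
\frac13\,{\rm tr}\,X^\dagger X\ \geq\ |\det X|^{2/3}
=\exp\left(\frac{\varepsilon}{3}\int V_c\,dr\right).
\label{gain}
\end{equation}
The profiles used there are
\begin{equation}
\rho=10^{14}\left(\frac{10\ {\rm km}}{r}\right)^3{\rm g\,cm^{-3}},\qquad
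Y_e=\frac13-0.04\log_{10}\frac{\rho}{10^{12}\,{\rm g\,cm^{-3}}}\,.
\label{profile}
\end{equation}
The region beyond 500 km alone gives $\int V_c\,dr>2.5\times10^7$, so the factor
(\ref{gain}) exceeds $e^{2900}$. This amplification is hidden if the
probabilities are normalized to unity afterwards. We therefore take $V$ to be
Hermitian, but otherwise arbitrary, and derive the imaginary part from the decay
itself.

At low energy the majoron is the phase $\theta$ of the condensate which breaks
lepton number at a scale $f$. With $m$ the Majorana mass matrix,
\begin{equation}
{\cal L}=\frac{f^2}{2}\,\partial_\mu\theta\,\partial^\mu\theta
+i\nu^\dagger\bar\sigma^\mu\partial_\mu\nu-\nu^\dagger V\nu
-\frac12\left(e^{i\theta}m_{ij}\,\nu_i\nu_j+{\rm h.c.}\right).
\label{L}
\end{equation}
This is invariant under $\nu\rightarrow e^{-i\alpha}\nu$,
$\theta\rightarrow\theta+2\alpha$. The conserved current is
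$j^\mu+2f^2\partial^\mu\theta$, where $j^\mu$ is the lepton current of the
fermions. From now on $\theta$ denotes the mean value of the phase and $\chi/f$
its fluctuation, so that the majoron couplings are $g_{ij}=m_{ij}/f$, as assumed
in refs.~\cite{KTV,IV}. Current conservation reads
\begin{equation}
f^2\,\Box\theta=S,\qquad S=-\frac12\,\partial_\mu\langle j^\mu\rangle .
\label{field}
\end{equation}
Thus $S$ counts, per unit volume and time, the reactions which remove two units
of lepton number. Every decay $\nu\rightarrow\bar\nu+\chi$ is such a reaction,
so $\theta$ cannot remain constant while the neutrinos decay.

To find the decay rate in this field we substitute
$\nu\rightarrow e^{-i\theta/2}\nu$. A matter eigenstate with potential $v_i$
then moves in the vector potential
$a_i^\mu=v_i\delta^\mu_0-\frac12\partial^\mu\theta$. The initial neutrino has
four-momentum $p+a_i$ and the final antineutrino $p'-a_j$, where $p$ and $p'$
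are null vectors with energies $E_0$ and $E_f$. They are almost parallel to a
common direction ${\bf n}$. The majoron mass shell condition
$(p-p'+a_i+a_j)^2=0$ gives, to first order in the potentials,
\begin{equation}
p\cdot p'=(E_0-E_f)\,b_{ij},\qquad b_{ij}=v_i+v_j-D\theta ,
\end{equation}
where $D$ is the total derivative along the trajectory, that is, the time
derivative plus ${\bf n}\cdot\nabla$. Since $p\cdot p'\geq0$, the decay requires
$b_{ij}>0$. Using $|{\cal M}|^2=2|g_{ij}|^2\,p\cdot p'$ and
$d\Gamma=|{\cal M}|^2dE_f/(16\pi E_0^2)$ we get
\begin{equation}
\frac{\partial\Gamma_i}{\partial E_f}
=\sum_{j=1}^3\frac{|g_{ij}|^2}{8\pi}\,\frac{E_0-E_f}{E_0^2}\,(b_{ij})_+,\qquad
\Gamma_i=\sum_{j=1}^3\frac{|g_{ij}|^2}{16\pi}\,(b_{ij})_+ ,
\label{rate}
\end{equation}
with $x_+=\max(x,0)$. For constant $\theta$ this is the standard rate
\cite{BV,KTV,Farzan}, and it holds under the corresponding conditions. One needs
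$m^2/E_0\ll b_{ij}\ll E_0$, with $b_{ij}$ varying little over a length
$1/b_{ij}$ and $E_0b_{ij}$ small compared with the squared mass of any further
new particle. We apply it outside the neutrinosphere and omit Pauli blocking and
stimulated emission. A second decay of the antineutrino, possible only where
some $b_{ij}<0$, is also omitted.

For the $\nu_e$ of the neutronization phase one has
$\sum_j|m_{ej}|^2=\sum_k|U_{ek}|^2m_k^2\equiv m_\beta^2$, whatever the Majorana
phases. As $x_+$ is convex, the total rate satisfies
\[
\Gamma\geq\gamma\,(\Delta-D\theta)_+,\qquad
\gamma=\frac{g^2}{16\pi},\qquad g=\frac{m_\beta}{f},\qquad
\Delta=\sum_j\frac{|g_{ej}|^2}{g^2}(v_e+v_j),
\]
with equality when all channels are open. Adiabatic passage through the
resonances does not lower $\gamma$. Indeed the neutrino stays in the highest
eigenstate $\psi$ of $m^\dagger m/2E_0+V_c|e\rangle\langle e|$, and comparison
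with the trial state $|e\rangle$ gives
$\langle\psi|m^\dagger m|\psi\rangle\geq m_\beta^2$. If NSI are large enough to
change the eigenstates, the inequality for $\Gamma$ applies to each of them,
with $m_\beta^2$ in $\gamma$ replaced by the least value of
$\langle m^\dagger m\rangle$ along the path. Otherwise NSI enter only through
$\Delta$.

The antineutrino production probability is $P=1-e^{-\tau}$, where
$\tau=\int\Gamma\,ds$ is the optical depth. The term $D\theta$ can be integrated
at once, because $\theta$ vanishes at infinity. For a neutrino which leaves
${\bf x}_0$ at time $t_0$ in any direction,
\begin{equation}
\tau\ \geq\ \gamma\int\Delta\,ds+\gamma\,\theta(t_0,{\bf x}_0),\qquad
\theta(t_0,{\bf x}_0)=\int d^3x\,
\frac{S(t_0-|{\bf x}-{\bf x}_0|,{\bf x})}{4\pi f^2\,|{\bf x}-{\bf x}_0|}\,.
\label{general}
\end{equation}
The first term is the standard optical depth. The second is the retarded
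potential of all the lepton number which has been lost. It is positive if
$S\geq0$ and needs no matter along the path.

We now include the effect of the decays on the field. Consider a spherical star
and neutrinos which stream radially outside a radius $R$. Let $N$ be the number
which cross the sphere of radius $r$ per unit time, with $N=N_0$ at $r=R$. Let
$2Q$ be the lepton number which the field carries out through $r=R$ per unit
time. In a steady state this is the rate at which lepton number is lost inside.
Our only assumption about the interior is $Q\geq0$, as expected for a core with
a large $\nu_e$ excess. We use the retarded time $t$, equal to the ordinary time
minus $r-R$, so that $D=\partial_r$. The equations to be solved are
\begin{equation}
\partial_rN=-\Gamma N,\qquad
(2\partial_t-\partial_r)\,\partial_r(r\theta)=\frac{\Gamma N}{4\pi f^2r},\qquad
R^2(\partial_t-\partial_r)\theta\,\Big|_{r=R}=\frac{Q}{4\pi f^2}\,.
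\label{system}
\end{equation}
We multiply the second equation by $r$ and use
$r\,\partial_r(r\theta)=\partial_r(r^2\theta)-r\theta$ and
$r\,\partial_r^2(r\theta)=\partial_r(r^2\partial_r\theta)$. Integration from $R$
to $r$ then gives
\begin{equation}
-r^2\partial_r\theta
+\partial_t\left[2r^2\theta-R^2\theta(t,R)-2\int_R^r s\,\theta(t,s)\,ds\right]
=\frac{Q+N_0-N}{4\pi f^2}\,.
\label{gauss}
\end{equation}
The solution is governed by a ratio and a length,
\begin{equation}
\eta=\frac{Q}{N_0},\qquad
\ell=\frac{\gamma N_0}{4\pi f^2}
=8.2\ {\rm km}\left(\frac{g}{10^{-8}}\right)^4
\left(\frac{0.05\ {\rm eV}}{m_\beta}\right)^2\frac{N_0}{10^{58}\,{\rm s^{-1}}}\,.
\label{ell}
\end{equation}

In the stationary case eq.~(\ref{gauss}) gives
$-D\theta=(Q+N_0-N)/(4\pi f^2r^2)$, which is positive. The field therefore does
not screen the matter potential: each decay raises the rate of the following
ones. The nonlinear equation for $N$ becomes linear in the variable
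$y=(N_0+Q)/N-1$, since
\[
y'=\Gamma\,(1+y)=\gamma\Delta\,(1+y)+\frac{(1+\eta)\,\ell}{r^2}\,y,
\qquad y(R)=\eta .
\]
Integrating, and using $1-P=(1+\eta)/(1+y(\infty))$, we find
\begin{equation}
\begin{split}
\frac{P}{1-P}&=\frac{1}{1+\eta}\left[\eta\left(e^{A(R)}-1\right)
+\gamma\int_R^\infty\Delta(r)\,e^{A(r)}\,dr\right],\\
A(r)&=\gamma\int_r^\infty\Delta\,ds+\frac{(1+\eta)\,\ell}{r}\,.
\end{split}
\label{stationary}
\end{equation}
This is exact for any profile when $\gamma$ is constant and all $b_{ij}$ are
positive. Otherwise $y'$ is at least as large as written, and
(\ref{stationary}) is a lower bound. For $\ell=0$ it reduces to the standard
result $P=1-\exp(-\gamma\int\Delta\,dr)$. For $\ell\ll R$ the field from the
core adds $\eta\ell/R$ to a small probability. Even if the core loses no lepton
number at all, the contribution of the matter at radius $r$ is multiplied by
$e^{\ell/r}$.

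A short burst need not reach the stationary state, so we next return to the time
dependent equations. Let $\theta=0$ for $t\leq0$, and let $N_0$, $Q$ and
$\Delta(r)\geq0$ be constant for $0<t<T$. (It is enough that they be bounded
from below by such values.) In terms of $x=r-R$ and the ordinary time, $r\theta$
obeys the one dimensional wave equation with source $rS/f^2\geq0$ and boundary
condition $(1-R\partial_x)(r\theta)=Q/(4\pi f^2)$ at $x=0$. The retarded Green
function for a time lapse $u$ is
\[
G=\frac12\,\Theta(u-|x-x'|)+\Theta(u-x-x')\left(e^{-(u-x-x')/R}-\frac12\right),
\]
as one checks from $(1-R\partial_x)G=0$ at $x=0$. Wherever the second step
function is nonzero the first one is too, so $G\geq0$. Hence $\theta$ is not
smaller than the solution without decays,
\[
\theta(t,r)\ \geq\ \frac{Q}{4\pi f^2r}\left(1-e^{-t/R}\right)\ \geq\ 0 .
\]
The inequality in (\ref{general}) then gives
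\begin{equation}
\tau(t)\ \geq\ \gamma\int_R^\infty\Delta\,dr
+\frac{\eta\ell}{R}\left(1-e^{-t/R}\right).
\label{linear}
\end{equation}

The feedback leads to a second bound, which is stronger when $\ell$ and $T$ are
both large compared with $R$. Let $\tau(t,r)=\int_R^r\Gamma\,ds$, so that
$\tau(t)=\tau(t,\infty)$, and suppose that $\tau(t)\leq\tau_*$ during the burst.
By the concavity of $1-e^{-\tau}$,
\[
N_0-N\geq\kappa N_0\,\tau(t,r),\qquad \kappa=\frac{1-e^{-\tau_*}}{\tau_*}\,.
\]
The inequality in (\ref{general}), applied from radius $r$ outwards, gives
$\gamma\theta(t,r)\leq\tau(t)$. We now integrate (\ref{gauss}) in time and drop
the last two terms in the bracket, which have the favourable sign because
$\theta\geq0$. With $\Gamma\geq\gamma(\Delta-\partial_r\theta)$, the quantity
$W(t,r)=\int_0^t\tau(t',r)\,dt'$ is found to satisfy
\begin{equation}
\partial_rW\ \geq\ \left(\gamma\Delta+\frac{\eta\ell}{r^2}\right)t
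+\frac{\kappa\ell}{r^2}\,W-2\tau(t),\qquad W(t,R)=0 .
\label{Wineq}
\end{equation}
Choose any $R_1>R$ and define
\[
w(r)=e^{\kappa\ell\,(1/r-1/R_1)},\qquad I=\int_R^{R_1}w\,dr,\qquad
J=\int_R^{R_1}\left(\gamma\Delta+\frac{\eta\ell}{r^2}\right)w\,dr .
\]
Multiplying (\ref{Wineq}) by $w$ and integrating up to $R_1$ we get
$W(t,R_1)\geq Jt-2I\tau(t)$. The function $W(t)=W(t,\infty)$ is not smaller than
$W(t,R_1)$ and its derivative is $\tau(t)$. Therefore $W+2I\dot W\geq Jt$ with
$W(0)=0$, whence $W(T)\geq J[\,T-2I(1-e^{-T/2I})\,]$. Finally, since
$e^{-z}\geq(2-z)/(2+z)$ for $z\geq0$, the optical depth averaged over the burst
obeys
\begin{equation}
\langle\tau\rangle\ \geq\ \frac{J\,T}{T+4I}\ \geq\
\frac{I\,T}{T+4I}\ \min_{R\leq r\leq R_1}
\left(\gamma\Delta+\frac{\eta\ell}{r^2}\right),
\label{burst}
\end{equation}
and $\langle P\rangle\geq\kappa\langle\tau\rangle$. For $\ell\gg R$ the integral
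$I$ is exponentially large even if $R_1$ is close to $R$, and the factor in
front of the minimum tends to $T/4$. The length which multiplies the decay rate
is then at least a quarter of the duration of the burst. In the standard formula
it is the thickness of the dense layer.

For the numerical values we take $|m_{ee}|\simeq m_\beta=0.05$ eV,
$N_0=10^{58}\,{\rm s^{-1}}$ and $T=20\ {\rm ms}\simeq6000$ km. With the profiles
(\ref{profile}) the potential is positive beyond $r_1=46$ km, where
$\Delta=1.2\times10^{-2}\,{\rm eV}\,(r_1/r)^3\ln(r/r_1)$. Its integral from
$r_1$ is $7\times10^8$, so the standard probability is
\begin{equation}
P_{\rm st}\simeq1.4\times10^7\,g^2 .
\label{Pst}
\end{equation}
By (\ref{ell}), $\ell$ reaches 100 km at $g\simeq2\times10^{-8}$, where
$P_{\rm st}$ is still below $10^{-8}$. For larger couplings it is inconsistent
to neglect the field. As an example, take $Q=0$, $g=10^{-7}$, $R=100$ km,
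$R_1=105$ km and $\tau_*=1$. The bound (\ref{burst}) is then more than 15 times
the standard optical depth beyond $R$. If instead $\eta=10^{-2}$,
$g=6\times10^{-8}$, $R=200$ km and $R_1=300$ km, the supposition $\tau\leq1$
leads to $\langle\tau\rangle>1.7$ and is thus false. Eqs.~(\ref{system}) then
force $P>0.63$ at some time in the burst, while $P_{\rm st}=5\times10^{-8}$.

The same objection applies to the SN1987A spectral limits \cite{KTV,IV}, which
rely on a sizeable decay $\bar\nu\rightarrow\nu+\chi$ at couplings of order
$10^{-5}$ or larger. For $f=5$ keV, $10^{56}$ decays per second inside 20 km
would by (\ref{gauss}) require $|\partial_r\theta|\simeq2\times10^{10}$ eV, far
above the matter potentials. These limits therefore cannot be applied as they
stand to the theory (\ref{L}). The argument does not affect them for a scalar
with the same Yukawa couplings which is not a Goldstone boson, and we do not
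re-examine the energy loss limits.

It remains to check that a complete model can supply $Q$ while leaving
eqs.~(\ref{system}) valid. The minimal one has a complex scalar with modulus
proportional to $f+\sigma$. The radial mode $\sigma$, of mass $m_\sigma$,
couples to neutrinos with the same strength as the majoron and is produced in
the core by $\nu_e\nu_e\rightarrow\sigma$. For degenerate neutrinos with
chemical potential $\mu\gg m_\sigma$ in a volume ${\cal V}$, the rate and the
luminosity are \cite{FRV}
\begin{equation}
Q=\frac{|g_{ee}|^2m_\sigma^2\,\mu^2}{64\pi^3}\,{\cal V},\qquad L_\chi=\mu Q .
\end{equation}
We use the one-zone core of ref.~\cite{FRV}, with $\mu=100$ MeV and a radius of
10 km, for which the cooling limit is $g\,m_\sigma<5.5\times10^{-9}$ MeV. The
$\sigma$ decays into two majorons with a width $m_\sigma^3/(32\pi f^2)$, larger
than its neutrino widths by a factor of order $m_\sigma^2/m_\beta^2$. The
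stronger limit of ref.~\cite{FRV} from decays into neutrinos thus does not
apply.

The escaping majorons can carry part of the lepton current. Eliminating $\sigma$
adds $f^2(\partial\theta\cdot\partial\theta)^2/(2m_\sigma^2)$ to (\ref{L}). In a
majoron gas with stress tensor $T_\chi^{\mu\nu}$ this adds
$4T_\chi^{\mu\nu}\partial_\nu\theta/m_\sigma^2$ to $f^2\partial^\mu\theta$. For
a radial flow the relative size of the correction is
\begin{equation}
\frac{L_\chi}{\pi r^2f^2m_\sigma^2}=\frac{r_0^2}{r^2},\qquad
r_0\simeq120\ {\rm km}\left(\frac{g}{10^{-8}}\right)^2 ,
\label{r0}
\end{equation}
so $R$ must be chosen well outside $r_0$.

Let then $g=2\times10^{-8}$ ($f=2.5$ MeV), $m_\sigma=0.25$ MeV and $R=1500$ km.
The cooling limit is satisfied, $Q\simeq10^{56}\,{\rm s^{-1}}$ and the
correction (\ref{r0}) is about 10\% at $R$. The gradient there is close to 15
eV. It exceeds the matter potential by some seven orders of magnitude, so all
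channels are open and NSI are irrelevant to the rate. For $E_0=10$ MeV one has
$E_0b_{ij}/m_\sigma^2\simeq2\times10^{-3}$ and $b_{ij}R\simeq10^{14}$, so the
conditions for (\ref{rate}) are met. Here $\eta\ell/R=8.8\times10^{-4}$ and
$T=4R$, and the average of (\ref{linear}) over the burst gives
\begin{equation}
\langle P\rangle\ \gtrsim\ 6.6\times10^{-4},\qquad\mbox{against}\qquad
P_{\rm st}=5.6\times10^{-9}.
\label{example}
\end{equation}
To reach the same probability the standard formula would need
$g\simeq7\times10^{-6}$, which is 350 times larger and lies in the range
$3\times10^{-7}<g<2\times10^{-5}$ excluded by energy loss \cite{KTV}.

Eqs.~(\ref{general}), (\ref{stationary}), (\ref{linear}) and (\ref{burst})
follow from the stated transport equations without further approximation. The
value (\ref{example}) is an estimate, since $Q$ is taken from an unperturbed
one-zone core. Cosmological limits on $\sigma$ may be stronger than the cooling
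one \cite{FRV,HOZ} and have not been imposed. At fixed $g$ the estimate scales
as $m_\sigma^2$. The two examples given after eq.~(\ref{Pst}) have $R<r_0$ in
this model. They show that the standard treatment fails on its own assumptions,
but a prediction at those couplings requires the transport of the scalar gas,
which we have not solved. For this reason we quote no new limit on $g$.

Finally we consider the signal on Earth. Where the field dominates, the decay
adds to the Hamiltonian the term $-i\hat\Gamma/2$, with
$\hat\Gamma=m^\dagger m\,|D\theta|/(16\pi f^2)$. This takes the place of the
imaginary NSI potential of refs.~\cite{DP1,DP2}. It is purely absorptive,
independent of energy, and falls as $1/r^2$ instead of following the density.
The evolution matrices $X$ and $X_0$ with and without it both have norm at most
one, so Duhamel's formula gives $\|X-X_0\|\leq\frac12\int\|\hat\Gamma\|\,dr$.
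Each flavour probability of the surviving neutrinos then changes by at most
$\int\|\hat\Gamma\|\,dr$, which is of order $10^{-3}$ in the example
(\ref{example}). A rise of the $\nu_e$ probability from 0.02 to 0.31 at low
energy is thus not possible there.

The trace of the decay is instead a flux of antineutrinos which accompanies the
$\nu_e$ burst, with spectrum $2(E_0-E_f)/E_0^2$ and mean energy $E_0/3$. Most of
them are produced inside the resonance layers. If the antineutrino level $j$
evolves adiabatically into the mass eigenstate $k(j)$ \cite{DS}, then
\begin{equation}
P_{\bar\nu_e}=P\sum_j\frac{|m_{ej}|^2}{m_\beta^2}\,|U_{e\,k(j)}|^2 .
\end{equation}
For $|m_{ee}|\simeq m_\beta$ this is about $0.7P$ for normal hierarchy and a few
per cent of $P$ for inverse hierarchy. A detector of the size of
Hyper-Kamiokande has $1.25\times10^{34}$ free protons, and the mean cross
section for $\bar\nu_ep\rightarrow ne^+$ is near $2\times10^{-42}\,{\rm cm^2}$
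for this spectrum. A supernova at distance $d$ then gives about
$400\,P_{\bar\nu_e}\,(10\ {\rm kpc}/d)^2$ interactions before cuts. For
(\ref{example}) and normal hierarchy this is 0.2 at 10 kpc and several hundred
at 200 pc, where the standard formula gives $4\times10^{-3}$. Their observation
would thus need a nearby supernova, together with a separation from the thermal
$\bar\nu_e$ flux by their earlier onset and lower energy, which we have not
analysed.

\begin{thebibliography}{99}
\bibitem{BV} Z.~G.~Berezhiani and M.~I.~Vysotsky, Phys.\ Lett.\ B {\bf 199}
(1987) 281.
\bibitem{CMP} Y.~Chikashige, R.~N.~Mohapatra and R.~D.~Peccei, Phys.\ Lett.\ B
{\bf 98} (1981) 265.
\bibitem{PD} J.~Pulido and C.~R.~Das, Phys.\ Rev.\ D {\bf 83} (2011) 053009
[arXiv:1012.3842].
\bibitem{DP1} C.~R.~Das and J.~Pulido, {\it Possible trace of neutrino
nonstandard interactions in the supernova}, arXiv preprint (November 2011).
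\bibitem{DP2} C.~R.~Das and J.~Pulido, {\it Neutrino nonstandard interactions in
the supernova}, arXiv:1106.4268.
\bibitem{BS} Z.~G.~Berezhiani and A.~Yu.~Smirnov, Phys.\ Lett.\ B {\bf 220}
(1989) 279.
\bibitem{KTV} M.~Kachelriess, R.~Tom\`as and J.~W.~F.~Valle, Phys.\ Rev.\ D
{\bf 62} (2000) 023004 [arXiv:hep-ph/0001039].
\bibitem{Farzan} Y.~Farzan, Phys.\ Rev.\ D {\bf 67} (2003) 073015
[arXiv:hep-ph/0211375].
\bibitem{IV} P.~Iv\'a\~nez-Ballesteros and M.~C.~Volpe, arXiv:2410.11517 and
arXiv:2507.21845.
\bibitem{Bento} L.~Bento, Phys.\ Rev.\ D {\bf 57} (1998) 583; Phys.\ Rev.\ D
{\bf 59} (1999) 015013.
\bibitem{BB} L.~Bento and Z.~Berezhiani, {\it Classical Nambu-Goldstone fields},
arXiv:hep-ph/9908211.
\bibitem{Hostert} M.~Hostert, {\it Neutrino spin precession from a majoron
background}, talk at Brookhaven National Laboratory (October 2025), on work with
A.~Berlin, R.~Capdevilla, T.~Cheng and P.~Machado.
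\bibitem{FRV} D.~F.~G.~Fiorillo, G.~G.~Raffelt and E.~Vitagliano, Phys.\ Rev.\
Lett.\ {\bf 131} (2023) 021001 [arXiv:2209.11773].
\bibitem{HOZ} G.-y.~Huang, T.~Ohlsson and S.~Zhou, Phys.\ Rev.\ D {\bf 97}
(2018) 075009 [arXiv:1712.04792].
\bibitem{DS} A.~S.~Dighe and A.~Yu.~Smirnov, Phys.\ Rev.\ D {\bf 62} (2000)
033007 [arXiv:hep-ph/9907423].
\end{thebibliography}

\end{document}
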